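\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{exa}{Example}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\title{On the number of Van Lier sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of Van Lier sequences of length $n$ is shown to be
$2^{n^2/2-\Theta(n\log n\log\log n)}$. Thus they have the same growth exponent as the regular sequences, but form a vanishing proportion of them.
\end{abstract}

\section{Introduction}

Let $x_1\le\dots\le x_n$ be positive integers with $x_1=x_2=1$. The sequence is \emph{regular} if each later term is a sum of earlier terms with distinct indices. It is a \emph{Van Lier sequence} if, for all $j<k$, the difference $x_k-x_j$ is a (possibly empty) sum of terms with distinct indices other than $j$. Write $r_n$ and $v_n$ for the numbers of such sequences.

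Both classes come from comparative probability. After normalization, the terms are the atoms of a probability measure that is determined uniquely by comparisons between events \cite{VL,FO,FR89}. Fishburn and Odlyzko \cite{FO} proved that $r_n=2^{(1+o(1))n^2/2}$. The problem of counting Van Lier sequences goes back to Fishburn, Roberts and Marcus-Roberts \cite{FRM}. They showed that a regular sequence with $x_k\le x_{k-1}+x_{k-2}$ is Van Lier. With the count of these sequences in \cite{FR93}, this gives
\[
\Bigl(\frac{1+\sqrt5}{2}\Bigr)^{(1+o(1))n^2/2}\le v_n\le 2^{(1+o(1))n^2/2}.
\]
To our knowledge, it has remained open what the growth exponent of $v_n$ is, and whether $v_n/r_n\to0$. The following theorem answers both questions. All logarithms are to base $2$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, as $n\to\infty$,
\[
(1-o(1))\,n\log n\log\log n\le \frac{n^2}{2}-\log v_n\le C\,n\log n\log\log n .
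\]
The same bounds hold for $\log(r_n/v_n)$.
\end{thm}

\begin{rmk}
The theorem gives the order of the second term of $\log v_n$. We do not determine its constant.
\end{rmk}

Here is the plan. To construct many Van Lier sequences we plant, in a sequence that almost doubles, a few terms that are nearly equal to sums of other terms. Exchanging the two sides makes their difference available as an optional summand. This device is standard for subset sums; Hisamoto \cite{H} applies it to divisors. About $\log\log n$ exchanges produce a large multiple of $\log n$ sufficiently independent representations of a number. It is then unlikely that any index occurs in all of them.

For the opposite bound we show that, for most terms, order $\log n$ representations are also necessary. So many representations require about $\log\log n$ successive forks, and each fork costs about $\log n$ bits of entropy. The tree of representations is the one familiar from expansions in non-integer bases \cite{EJK}.

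Both arguments start from the next lemma. Put $S_k=x_1+\dots+x_k$ and, for $k\ge2$, $D_k=S_{k-1}-x_k$. Part (1) is essentially Brown's criterion \cite{B}.

\begin{lma}\label{basic}
(1) A sequence is regular if and only if every $D_k\ge0$. The subset sums of $x_1,\dots,x_k$ are then all the integers in $[0,S_k]$.

(2) A sequence is Van Lier if and only if, for all $j<k$, the number $x_k$ is a subset sum of $x_1,\dots,x_{k-1}$ that uses the index $j$. Equivalently, $D_k$ is such a subset sum that does not use $j$.
\end{lma}

\begin{proof}
(1) Regularity gives $D_k\ge0$. Conversely, if $D_k\ge 0$ then $[0,S_{k-1}]+\{0,x_k\}=[0,S_k]$, and we use induction.

(2) A representation of $x_k-x_j$ uses only terms smaller than $x_k$. Add $x_j$ to it for the first form, and take complements for the second.
\end{proof}

\section{Notation and some examples}

Intervals are intervals of integers. For a set $E$ of indices let $x(E)=\sum_{i\in E}x_i$. An integer $r$ \emph{avoids} $j$ if $r=x(E)$ for some $E$ with $j\notin E$. It is \emph{flexible} if it avoids every index. If $D_k<x_k$ for all $k$, then the sequence is Van Lier exactly when every $D_k$ is flexible.

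For $2\le j<j'$ the definition of $D_k$ gives
\begin{equation}\label{ident}
x_{j+1}-2x_j=D_j-D_{j+1},\qquad
x([j,j'))=x_{j'}-x_j+D_{j'}-D_j .
\end{equation}

We write $e(\theta)=e^{2\pi i\theta}$, and $H$ for Shannon entropy. Suppose a probability measure has relative entropy at most $\delta$ with respect to a second one, and an event has probabilities $p$ and $q$ under the two. The data processing inequality gives
\begin{equation}\label{kl}
p\log(1/q)\le\delta+1 .
\end{equation}
Outside the first example, $n$ is large.

\begin{exa}
The sequence $1,1,2,4,5$ is regular. It is not Van Lier, since $D_5=3$ cannot be written without the term $2$.
\end{exa}

\begin{exa}\label{regcount}
We have $x_k\le S_{k-1}\le2^{k-2}$, so $\log r_n\le\binom{n-1}{2}$. Any choices $0\le D_k\le S_{k-1}/n$ give a regular sequence with $S_{k-1}\ge2^{k-3}$. Hence
\[
n^2/2-n\log n-O(n)\le\log r_n\le n^2/2 .
\]
\end{exa}

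\begin{exa}\label{switch}
Let $a<a'$, and suppose that $D_a=u+d$ and $D_{a'}=x_a+u$. Then $x_{a'}=x([a,a'))+d$ by \eqref{ident}. So replacing the index $a'$ by $[a,a')$ in a subset sum leaves an extra $d$ to be represented by other terms.
\end{exa}

\section{Preliminaries}

\begin{lma}\label{spread}
Fix a regular sequence, an index $j$ and an integer $r\ge0$. Assume that the numbers listed in (1) or (2) are subset sums.

(1) If $Y\ge2x_j$, at least a quarter of $r,r+1,\dots,r+Y-1$ avoid $j$.

(2) If $x_j/17\le y\le x_j$, one of $r,r+y,\dots,r+17y$ avoids $j$.
\end{lma}

\begin{proof}
If a subset sum $r'$ does not avoid $j$, then $r'-x_j$ does. So in (1) the failures exceed the successes by at most $x_j$.

For (2), suppose that $r'=r+17y$ does not avoid $j$. Then $r'-x_j\ge r$ lies in an interval $[\sigma,\sigma+S_{j-1}]$, where $\sigma$ is a sum of terms with indices above $j$. All members of this interval avoid $j$, so it lies below $r'$. It has $S_{j-1}+1\ge y$ members, so it meets the progression.
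\end{proof}

We now define a random sequence. Let $\ell=\lceil2\log n\rceil$, let $g$ be the least integer with $2^g\ge2^{24}\log n$, and put
\[
w=2^g-1,\qquad L=20g2^g=O(\log n\log\log n).
\]

\medskip\noindent\textbf{Layout.}
For $b\ge0$, \emph{block} $b$ is the set of indices $(bL,(b+1)L]$. All blocks have the same layout. First come $5g+1$ \emph{switches}, numbered $0,\dots,5g$. A switch is an interval $[a,a+\ell]$, with \emph{foot} $a$ and \emph{head} $a+\ell$. Then come $w$ consecutive \emph{fields}, numbered $1,\dots,w$. A field is an interval $[q,q+2g+1]$ with $q$ even, and $q+2g$ is its \emph{marker}. We leave at least $\ell$ indices before each switch, before the first field, and after the last field. There is room for this. Indices other than feet, heads and markers are \emph{ordinary}.

\medskip\noindent\textbf{Patterns.}
Fix $b\ge1$. The switches of block $b$ receive nonempty sets $P_0,\dots,P_{5g}$ of indices in block $b-1$.

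Let $J$ be the set of even $j$ such that $j$ and $j+1$ are ordinary indices of block $b-1$. It runs from $(b-1)L+2$ to $bL-2$ with gaps at most $4$. Choose a chain
\[
\{\min J\}=J^0\subsetneq J^1\subsetneq\dots\subsetneq J^{2g}=J
\]
in which the predecessor $j^-$ in $J^{s+1}$ of each $j\in J^{s+1}\setminus J^s$ belongs to $J^s$. To get one, repeatedly delete every second element of $J$, and then insert intermediate sets. This works because $2g+1\le|J|\le4^g$.

Let $q_1,\dots,q_w$ be the first indices of the fields of block $b-1$. Put
\begin{align*}
P_{2s}&=J^s &&(0\le s\le2g),\\
P_{2s+1}&=\textstyle\bigcup_{j\in J^{s+1}\setminus J^s}[j^-,j)&&(0\le s<2g),\\
P_{4g+1+s}&=\{q_1+2s,\dots,q_w+2s\}\subset J&&(0\le s<g).
\end{align*}

\medskip\noindent\textbf{Tails.}
Let $0=c_0<c_1<\dots<c_w$ be the subset sums of $1,4,\dots,4^{g-1}$. To \emph{write} a number $\sum_s\epsilon_s2^s<2\cdot4^g$ in a field that starts at $q$ is to select the indices $q+s$ with $\epsilon_s=1$.

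For $b\ge2$ let $T_b$ consist of the last $g$ heads of block $b$, together with $4^g-c_u$ written in field $u$ of block $b-1$ for $u=1,\dots,w$. A \emph{$b$-tail} is a number
\[
x(T_b)+\xi,\qquad \xi\text{ uniform in }[0,2^{(b-1)L}).
\]
For $b\le1$, a $b$-tail is $0$.

\medskip\noindent\textbf{The sequence.}
Put $x_1=1$, and $D_k=0$ in the rest of block $0$. Each index $k$ of block $b\ge1$ receives a tail $\tau_k$, with its own independent $\xi_k$. It is a $(b-4)$-tail for the foot and head of switch $0$, a $b$-tail for the markers of even-numbered fields, and a $(b-2)$-tail otherwise. Let $U_s$ be the set of heads of the switches $0,\dots,s-1$ of block $b$. Define $x_k=S_{k-1}-D_k$, where
\[
D_k=\begin{cases}
x(U_s)+x(P_s)+\tau_k&\text{if $k$ is the foot of switch $s$,}\\
x_{k-\ell}+x(U_s)+\tau_k&\text{if $k$ is the head of switch $s$,}\\
x(U_{5g+1})+x(V_k)+\tau_k&\text{if $k$ is the marker of an odd-numbered field,}\\
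\tau_k&\text{otherwise.}
\end{cases}
\]
Here the $V_k$ are independent uniformly random subsets of $J$. We stop at $k=n$.

By induction, each nonzero $D_k$ is a subset sum of $x_1,\dots,x_{k-\ell}$. Hence $0\le D_k\le2^{k-1}/n^2$. The sequence is therefore regular, $D_k<x_k$, and
\[
(1-1/n)2^{k-1}\le S_k\le2^{k-1},\qquad x_k=(1-O(1/n))2^{k-2}\quad(k\ge2).
\]
For $b\ge2$, every $b$-tail $\tau$ satisfies
\begin{equation}\label{tailsize}
2^{bL+\ell-3}\le\tau\le2^{(b+1)L-\ell}.
\end{equation}
By Example \ref{switch}, switch $s$ with foot $a$ satisfies
\begin{equation}\label{open}
x_{a+\ell}=x([a,a+\ell))+x(P_s)+(\tau_a-\tau_{a+\ell}).
\end{equation}
To \emph{open} the switch is to substitute the right side for $x_{a+\ell}$.

When block $b$ is under discussion, call a number \emph{negligible} if it is a signed sum of $(\log n)^{O(1)}$ terms of two kinds. One kind is $D_j$ with $j$ ordinary in block $b-1$. The other is $\tau_a-\tau_{a+\ell}$ for a switch of block $b$, which is zero or a difference of two $\xi$'s. A negligible number has absolute value at most $2^{(b-2)L}$, and it vanishes if $b\le3$. We write $\approx$ for equality up to a negligible number.

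\begin{lma}\label{reduce}
If all the tails $\tau_k$ are flexible, the sequence is Van Lier.
\end{lma}

\begin{proof}
Fix a block $b\ge1$. We show that each $D_k$ is flexible. Write $D_k=x(E)+\tau_k$ as in the definition. Every representation of $\tau_k$ uses only indices below those of $E$, so $D_k$ avoids each $j\notin E$. Now let $j\in E$. If
\begin{equation}\label{lowpart}
x(E\cap[1,j))+\tau_k\le D_j,
\end{equation}
then $x(E\cap[1,j])+\tau_k\le S_{j-1}$, and $D_k$ avoids $j$ by Lemma \ref{basic}. Condition \eqref{lowpart} holds in three cases.
\begin{itemize}
\item The index $j$ is a head of block $b$. Here the left side is less than $x_{j-\ell}\le D_j$.
\item The index $k$ is the head of switch $s$ and $j$ is its foot. Here we use $\tau_k\le x(P_s)$.
\item The index $k$ is the foot of switch $0$ and $j=\min J$. Here $\tau_k$ is a $(b-4)$-tail and $D_j$ is a $(b-3)$-tail.
\end{itemize}

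It remains to treat $j\in P$, where $P=P_s$ with $s\ge1$, or $P=V_k$. We shall open some switches whose heads are in $E$. Their patterns will turn $x(P)$ into a number $\approx x(P')$, where $P'$ lies in block $b-1$ and $j\notin P'$. This is enough. Indeed, by \eqref{tailsize}, the $(b-2)$-tail $\tau_k$ plus a negligible number lies in $[0,S_{(b-1)L}]$, and so can be represented below block $b-1$.

Let $\widetilde J^s$ be obtained from $J^s$ by replacing $i^-$ with $i$ for each $i\in J^{s+1}\setminus J^s$. By \eqref{ident},
\[
x(P_{2s})+x(P_{2s+1})\approx x(\widetilde J^s).
\]
The set $\widetilde J^s$ is disjoint from $P_{2s+1}$. So for $P=P_{2s+1}$ we open switch $2s$.

In the other cases $P\subset J$. For $K\subset J$, \eqref{ident} gives
\[
x(P)+x(K)\approx x\bigl((P\triangle K)\cup((P\cap K)+1)\bigr).
\]
All elements of $J$ are even, so the set on the right omits $P\cap K$. We need only supply some $K$ containing $j$. For $P=P_{2s+2}=J^s\cup\widetilde J^s$, opening switch $2s$ supplies $J^s$, and opening switches $2s$ and $2s+1$ supplies $\widetilde J^s$. For the last $g$ patterns and for $V_k$, opening switch $4g$ supplies $J$.
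\end{proof}

\begin{lma}\label{tails}
For each $k$ and $j$, the probability that $\tau_k$ does not avoid $j$ is at most $n^{-3}$.
\end{lma}

\begin{proof}
We may assume that $\tau_k=x(T_b)+\xi_k$ with $b\ge2$. Let $p_u=q_u+2g$ be the markers of block $b-1$. By \eqref{ident},
\[
x_{q_u+s}\approx2^sx_{q_u}\quad(0\le s<2g),\qquad x_{p_u}+D_{p_u}\approx4^gx_{q_u}.
\]
For $1\le i\le w$, open the switches $4g+1+s$ of block $b$ for which $4^s$ occurs in $c_i$. This adds $c_i$ to the number in each field. Write the new number $4^g-c_u+c_i$ in field $u$. It selects the marker exactly when $u\le i$. We obtain
\begin{equation}\label{rem}
\tau_k=x(F_i)+R_i,\qquad R_i=\xi_k+D_{p_1}+\dots+D_{p_i}+\zeta_i,
\end{equation}
where $\min F_i\ge q_1$ and $\zeta_i$ is negligible.

We have $D_{p_1}>2^{(b-2)L}$, while $\xi_k$ and all $D_{p_u}$ are at most $S_{q_1-\ell}$. Hence $0\le R_i<x_{q_1}$, and $R_i$ is a subset sum of terms below the fields.

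First let $j\ge(b-1)L+3$. If $j\notin T_b$, we represent $\xi_k\le S_{(b-1)L+2}$ by the lowest terms. If $j$ is a head in $T_b$, then $j\notin F_w$. If $j\in T_b$ lies in field $u$, then $j\notin F_u$. In each case $\tau_k$ avoids $j$.

For smaller $j$ it suffices that some $R_i$ avoids $j$. Condition on all random choices except those made for $p_1,\dots,p_w$. This fixes $\xi_k$, the $\zeta_i$ and all terms with index below $q_1$. The numbers $D_{p_u}$ are then independent.

Suppose $b\ge3$ and $j\le(b-2)L+1$. For even $i$, the number $D_{p_i}$ is uniform on an interval of $2^{(b-2)L}\ge2x_j$ integers. By Lemma \ref{spread}(1), $R_i$ avoids $j$ with probability at least $1/4$, given $D_{p_1},\dots,D_{p_{i-1}}$. So all the $R_i$ fail with probability at most $(3/4)^{(w-1)/2}\le n^{-3}$.

In the remaining cases, the set $J$ used by block $b-1$ contains an index $j'$ with $x_j/17\le x_{j'}\le x_j$. Indeed we can take $j-4\le j'\le j$, or $j'=2$ if $j=1$. Condition further on everything except the events $j'\in V_{p_u}$ for odd $u$. Split the fields into groups of $34$ consecutive ones. In each group, the number of these events that occur takes each value $0,\dots,17$ with probability at least $2^{-17}$. By \eqref{rem} and Lemma \ref{spread}(2), the last $R_i$ of a group avoids $j$ with probability at least $2^{-17}$, given the earlier groups. All groups fail with probability at most $(1-2^{-17})^{\lfloor w/34\rfloor}\le n^{-3}$.
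\end{proof}

We turn to the tools for the upper bound on $v_n$. They concern arbitrary regular sequences and do not use the construction. Fix $0<\eps\le1/20$ and put
\[
W=\lfloor n^\eps\rfloor,\qquad \eta=n^{3\eps-1},\qquad \omega=W\eta\le W^{-16},\qquad B=\Bigl\lfloor\frac{\log W}{100}\Bigr\rfloor .
\]
Fix $k\ge W+2$. Let $m=k-1-W$, and $Q_j=2^{j-m}S_m$ for $j\ge m$.

\begin{defi}
A regular sequence $x_1,\dots,x_{k-1}$ is \textbf{calm} if $D_i\le\eta S_{i-1}$ for $m<i<k$. For $m\le j<k$, a \textbf{branch} of an integer $t$ at level $j$ is a set $E\subset(j,k)$ with $0\le t-x(E)\le S_j$.
\end{defi}

For a calm sequence and $m<i<k$,
\begin{equation}\label{calm}
(1-\omega)Q_i\le S_i\le Q_i,\qquad(1-2\omega)Q_{i-1}\le x_i\le Q_{i-1}.
\end{equation}
The upper bounds hold for every regular sequence.

The branches of $t$ form a tree. A branch at level $a>m$ has one or two continuations at level $a-1$. It has two exactly when its remainder $t-x(E)$ lies in $[x_a,S_{a-1}]$. We call this a \emph{fork}.

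\begin{lma}\label{many}
For a calm sequence, at most $2(6\omega)^{\lfloor\log B\rfloor}S_{k-1}$ integers have more than $B$ branches at level $m$.
\end{lma}

\begin{proof}
Let $N_s(i)$ count the remainders in $[0,S_i]$ from which some path down from level $i$ to level $m$ has at least $s$ forks. Let $\phi_s=\max_{m\le i<k} N_s(i)/S_i$, so that $\phi_1\le2$.

Let $s\ge2$, and suppose the first fork is at level $a$. There are at most $2^{i-a}$ choices for the path above it. After the fork the remainder lies in $[0,D_a]$ or in $S_{a-1}-[0,D_a]$. These cases are symmetric under taking complements.

In the first case let $i'$ be the largest index with $x_{i'}\le D_a$. No fork occurs at the levels strictly between $i'$ and $a$. So a further fork requires that $i'$ exists and exceeds $m$. Then $S_{i'}\le3D_a$, and at most $3D_a\phi_{s-1}$ remainders are possible. By \eqref{calm},
\[
N_s(i)\le\sum_{m<a\le i}2^{i-a}\cdot6\eta Q_{a-1}\phi_{s-1}\le6\omega\phi_{s-1}S_i .
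\]
Finally, a binary tree with more than $B$ leaves has a path with at least $\lfloor\log B\rfloor+1$ forks.
\end{proof}

\begin{prop}\label{few}
Let $x=(x_1,\dots,x_{k-1})$ be any random regular sequence, and put
\[
\Delta=\sum_{m<i<k}\bigl(i-2-H(x_i\mid x_1,\dots,x_{i-1})\bigr).
\]
Given $x$, let $t$ be uniform in $[1,Q_{k-1}]$. There is a set $\cA$ of sequences, with $\Pr(x\in\cA)\le\Delta W^{-1.1}$, such that the following event has probability at most $2^{-W^{0.3}}$:
\begin{quote}
$(*)$ $x$ is calm, $x\notin\cA$, $t$ has at most $B$ branches at level $m$, and every $j\in(m,k)$ belongs to one of these branches.
\end{quote}
\end{prop}

\begin{proof}
Put $h=\lceil3\log W\rceil$, $M=\lceil W^{1/2}\rceil$ and $y^{[j]}=\lceil y/Q_j\rceil$. A \emph{cell of order $j$} is an interval on which $y^{[j]}$ takes a given value. A \emph{checkpoint} is a level $j\equiv m\pmod{3h}$ with $m+3h\le j<k-h$.

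\medskip
(I) \emph{The set $\cA$.} For a checkpoint $j$ let $z_i=x_i^{[j-3h]}\bmod2^{3h}$. Let $\nu_j$ be the conditional law of $z=(z_i)_{j+h<i<k}$, given $x_1,\dots,x_m$ and all the $x_i^{[j]}$. Let $\kappa_j$ be the relative entropy of $\nu_j$ with respect to the uniform law.

Compare $(x_i)_{m<i<k}$ with independent uniform variables on the intervals $[1,Q_{i-1}]$. Since $Q_{i-1}\le2^{i-2}$, the chain rule gives $\sum_j\E\kappa_j\le\Delta$. We take $\cA=\{\sum_j\kappa_j>W^{1.1}\}$. From now on $x_1,\dots,x_m$ are fixed, so $t$ and $x$ are independent.

Call an integer vector $f$ \emph{biased at $j$} if $|\E_{\nu_j}e(f\cdot z/2^{3h})|>W^{-0.1}$. Suppose $\kappa_j\le W^{0.2}$. The set where the density of $\nu_j$ exceeds $2^{W^{0.4}}$ has mass at most $(\kappa_j+1)W^{-0.4}$. Remove it and apply Parseval's identity. We find that the number of biased vectors modulo $2^{3h}$ is at most
\begin{equation}\label{biased}
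4W^{0.2}\,2^{W^{0.4}}.
\end{equation}

\medskip
(II) \emph{A range without forks.} Under $(*)$, the number of branches has a constant value $B'\in[1,B]$ on an interval $[\alpha,\beta]$ of at least $W/B$ levels. We fix $\alpha,\beta,B'$ at the cost of a factor $W^3$. Below we use only the checkpoints in $[\alpha+3h,\beta-3h]$.

In this step and the next, fix a calm $x$. Let $\cT$ be the set of $t$ with exactly $B'$ branches at every level in $[\alpha,\beta]$. For $t\in\cT$ list the branches $E_1,\dots,E_{B'}$ at level $\alpha$ lexicographically, reading from the highest index. Their restrictions are the branches at the other levels in $[\alpha,\beta]$, in the same order.

Call $c\in\Z^{B'}$ \emph{admissible} if $\sum_bc_b=0$ and $\max_b|c_b|\le W^{0.1}$. Put
\[
f_i(c)=\sum_{b:\ i\in E_b}c_b .
\]

Let $i\in[\alpha+h,\beta-h]$. We record two facts.

(a) Put $\sigma_b=x(E_b\cap(i+h,k))$. Unless $t-\sigma_b$ is within $Q_{i-h}$ of a multiple of $Q_{i-1}$,
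\[
i\in E_b\iff\lfloor(t-\sigma_b)/Q_{i-1}\rfloor\text{ is odd}.
\]
Indeed, $t-\sigma_b$ is $x(E_b\cap[i,i+h])$ plus a number in $[0,Q_{i-1}]$. By \eqref{calm}, replacing each $x_s$ here with $Q_{s-1}$ changes the sum by at most $2\omega Q_{i+h}\le Q_{i-h}$.

(b) Call the numbers $x(E)$ and $x(E)+S_{i+h}$, for $E\subset(i+h,k)$, \emph{endpoints}. Let $t_1\le t_2$ be the extreme points of $\cT$ in a cell of order $i+h-1$. Then $[t_1,t_2]$ contains at most $4B$ endpoints. Indeed $t_2-t_1<S_{i+h}$, so an interval $[x(E),x(E)+S_{i+h}]$ that meets $[t_1,t_2]$ contains $t_1$ or $t_2$.

\medskip
(III) \emph{Two rare events.} Fix $i$ as above, an admissible $c$, and an integer $a\ne0$. By (b), $[t_1,t_2]$ splits into $O(B)$ pieces on which the $\sigma_b$ are constant. Since $\sum_bc_b=0$, the function
\[
t\longmapsto\sum_bc_b\bigl(\lfloor(t-\sigma_b)/Q_{i-1}\rfloor\bmod2\bigr)
\]
changes sign when $Q_{i-1}$ is added to $t$. So it equals $a$ on at most half of each period. By (a), within a cell of order $i+h-1$, the proportion of cells of order $i-h$ that contain some $t\in\cT$ with $f_i(c)=a$ is at most $1/2+O(B2^{-h})\le2/3$.

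Apply this successively at indices at least $2h$ apart. The probability that $t\in\cT$ and that $f(c)$ takes $M$ prescribed nonzero values at prescribed indices of $[\alpha+h,\beta-h]$ is at most $(2/3)^{M/(2h)}$.

The entries of $f(c)$ are determined by their residues modulo $2^{3h}$. There are $2^{O(\log^2W)}$ pairs $(j,c)$. So by \eqref{biased}, the following event has probability at most $2^{-W^{0.4}}$.
\begin{quote}
(R1) $t\in\cT$, and for some admissible $c$ and some checkpoint $j$ with $\kappa_j\le W^{0.2}$, the vector $(f_i(c))_{j+h<i<k}$ is biased at $j$ and has at least $M$ nonzero entries in $[\alpha+h,\beta-h]$.
\end{quote}

Next, for a checkpoint $j$ let
\[
\cB_j=\Bigl\{E\subset(j+h,k):0\le t^{[j]}-\sum_{i\in E}x_i^{[j]}\le2^h\Bigr\}.
\]
Call $j$ \emph{clear} if $\cB_j$ is the set of branches at level $j+h$. This holds unless $t$ is within $(W+2)Q_j$ of an endpoint. Use (b) with $i=j$. Within a cell of order $j+h-1$, the proportion of cells of order $j$ that contain some $t\in\cT$ for which $j$ is not clear is $O(BW2^{-h})\le1/(2W)$. So the following event has probability at most $W^M(2W)^{-M}=2^{-M}$.
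\begin{quote}
(R2) $t\in\cT$, and at least $M$ checkpoints are not clear.
\end{quote}

\medskip
(IV) \emph{A test function.} Let $x$ be random again. Let $\cF_j$ be the $\sigma$-field generated by $t^{[j]}$ and the $x_i^{[j]}$. These increase as $j$ decreases. Call a checkpoint $j$ \emph{active} if $\kappa_j\le W^{0.2}$ and $|\cB_j|=B'$. This event belongs to $\cF_j$.

For active $j$, list $\cB_j$ lexicographically as $E'_1,\dots,E'_{B'}$. Define $f'(c)$ from these sets as $f(c)$ was defined from the $E_b$. Put
\[
\theta_b=2^{-3h}\Bigl(t^{[j-3h]}-\sum_{i\in E'_b}x_i^{[j-3h]}\Bigr)
=\frac{t-x(E'_b)}{Q_j}+O(W2^{-3h}).
\]

Let $\psi(\theta)=\max(0,1-8\|\theta\|)$, where $\|\theta\|$ is the distance to $\Z$. Its Fourier coefficients are nonnegative and sum to $1$. Also $\widehat\psi(0)=1/8$, and $\widehat\psi(a)\le a^{-2}$ for $a\neq0$. Write $\widehat\psi(c)=\prod_b\widehat\psi(c_b)$ and define
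\[
Y_j=\prod_b\psi(\theta_b-1/4)+\sum_c\widehat\psi(c),
\]
where the sum is over the admissible $c$ with $f'(c)$ biased at $j$ and $\cos(2\pi c\cdot\theta)<0$. Put $Y_j=0$ if $j$ is not active. Then $0\le Y_j\le2$, and $Y_j$ is $\cF_{j-3h}$-measurable.

For active $j$, expand the product as a Fourier series, take real parts, and condition on $\cF_j$. The frequencies $c$ contribute as follows.
\begin{itemize}
\item The frequency $0$ contributes at least $8^{-B}\ge W^{-0.03}$.
\item Those with $\max_b|c_b|>W^{0.1}$ contribute $O(BW^{-0.1})$.
\item The other inadmissible ones contribute $0$, because $t^{[j-3h]}$ is conditionally uniform modulo $2^{3h}$ and independent of $x$.
\item The admissible ones with $f'(c)$ not biased contribute at least $-W^{-0.1}$.
\item Any negative contribution of the rest is offset by the second term of $Y_j$.
\end{itemize}
Hence
\begin{equation}\label{drift}
\E(Y_j\mid\cF_j)\ge W^{-0.04}\quad\text{when $j$ is active.}
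\end{equation}

\medskip
(V) \emph{Conclusion.} Suppose that $(*)$ holds with $t\in\cT$, and that (R1) and (R2) fail. As $x\notin\cA$, at most $W^{0.9}$ checkpoints have $\kappa_j>W^{0.2}$. So at least $W/(4Bh)-W^{0.9}-M\ge W^{0.99}$ checkpoints are active. By \eqref{drift},
\[
\sum_j\E(Y_j\mid\cF_j)\ge W^{0.95}.
\]

We show that $\sum_jY_j$ is much smaller. Let $j$ be clear and active. The product in $Y_j$ vanishes. Otherwise every $\theta_b$ lies between $1/8$ and $3/8$ modulo $1$. Then no branch contains $j$ by (a), contrary to $(*)$.

Suppose that $c$ is admissible and $f_i(c)=0$ for all $i\in(j-h,j+h]$. Then
\[
\sum_bc_b\bigl(t-x(E'_b)\bigr)=\sum_bc_b\bigl(t-x(E_b\cap(j-h,k))\bigr)=O(BW^{0.1}Q_{j-h}),
\]
so $\cos(2\pi c\cdot\theta)>0$. Thus, whenever $c$ contributes to $Y_j$, the vector $f(c)$ has a nonzero entry in $(j-h,j+h]$. If $c$ contributed at $M+1$ clear active checkpoints, (R1) would hold at the lowest of them. Since $\sum_c\widehat\psi(c)=1$ and fewer than $M$ checkpoints are not clear, we get $\sum_jY_j\le3M$.

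The martingale $\sum_j(Y_j-\E(Y_j\mid\cF_j))$ has at most $W$ steps, each of size at most $2$. By Azuma's inequality, the deviation just found has probability at most $e^{-W^{0.8}}$. Altogether $(*)$ has probability at most
\[
W^3\bigl(2^{-W^{0.4}}+2^{-M}+e^{-W^{0.8}}\bigr)\le2^{-W^{0.3}}.\qedhere
\]
\end{proof}

\section{Proof of main theorem}

\begin{thm}\label{lower}
With $L=20g2^g$ as above, $\log v_n\ge n^2/2-6nL-1$.
\end{thm}

\begin{proof}
By Lemmas \ref{reduce} and \ref{tails}, the random sequence is Van Lier with probability at least $1-1/n$. So we can fix the sets $V_k$ in such a way that at least half of the choices of $(\xi_k)$ give Van Lier sequences. Distinct choices give distinct sequences, as one sees at the first index where they differ. For $k>6L$, the variable $\xi_k$ has at least $2^{k-6L}$ values. Hence $\log v_n\ge(n-6L)^2/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
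Theorem \ref{lower} gives the second inequality. For the first, let $x$ be a uniformly random Van Lier sequence of length $n$. Put
\[
\delta_k=k-2-H(x_k\mid x_1,\dots,x_{k-1})\ge0,\qquad
\delta=\sum_{k=2}^n\delta_k=\binom{n-1}2-\log v_n .
\]
By Theorem \ref{lower}, $\delta\le n\log^2n$. Fix $\eps$, $W$, $\eta$, $\omega$ and $B$ as in Section 3. Let $k$ range over $[W+2,(1-\eps)n]$.

\medskip
(I) Put $u_i=D_i/S_{i-1}$. Then $S_{k-1}=2^{k-2}\prod_{2\le i<k}(1-u_i/2)$. For every index $k$ up to $n$, it follows that
\[
\delta_k\ge k-2-\E\log S_{k-1}\ge\frac12\sum_{2\le i<k}\E u_i .
\]
Summing over the last $\eps n$ indices gives $\sum_{i\le(1-\eps)n}\E u_i=O_\eps(\log^2n)$. By Markov's inequality,
\[
\sum_k\Pr(x_1,\dots,x_{k-1}\text{ is not calm})=O_\eps(W\eta^{-1}\log^2n)=o(n).
\]

(II) Compare the law of $(x_1,\dots,x_k)$ with that of $(x_1,\dots,x_{k-1},t)$, where $t$ is as in Proposition \ref{few}. The relative entropy is at most $\delta_k$, because $Q_{k-1}\le2^{k-2}$. By Lemma \ref{basic}, every $j\in(m,k)$ belongs to a branch of $x_k$ at level $m$. So Proposition \ref{few} and \eqref{kl} give
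\[
\Pr(\text{calm, and $x_k$ has at most $B$ branches})\le W^{-1.1}\sum_{m<i<k}\delta_i+W^{-0.3}(\delta_k+1).
\]
The sum of the right side over $k$ is at most $W^{-0.1}\delta+W^{-0.3}(\delta+n)=o(n)$.

\medskip
(III) Let $\pi_k$ be the probability that $x_1,\dots,x_{k-1}$ is calm and $x_k$ has more than $B$ branches at level $m$. By (I) and (II), $\sum_k\pi_k\ge(1-\eps-o(1))n$. Lemma \ref{many} and \eqref{kl} give
\[
\delta_k+1\ge\pi_k\Bigl(\lfloor\log B\rfloor\log\frac1{6\omega}-1\Bigr)
\ge\pi_k(1-4\eps-o(1))\log n\log\log n .
\]
Therefore $\delta\ge(1-5\eps-o(1))\,n\log n\log\log n$. Since $\eps$ is arbitrary, the first inequality follows.

By Example \ref{regcount}, $\log r_n$ lies between $n^2/2-O(n\log n)$ and $n^2/2$. This gives the same bounds for $\log(r_n/v_n)$.
\end{proof}

We have not tried to make $C$ small. Since $2^g\le2^{25}\log n$ and $g=\log\log n+O(1)$, Theorem \ref{lower} allows $C=2^{32}$.

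\end{document}
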